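\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\Mor}{\operatorname{Mor}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Nef}{\operatorname{Nef}}
\newcommand{\spc}{\operatorname{sp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Bend-and-break for large families of curves on open varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

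\begin{document}

\begin{abstract}
Jovinelly, Lehmann, and Riedl showed that a large dominant family of maps from a curve to a projective variety yields a dominant family of rational curves of no larger degree and no smaller dimension. We extend this theorem to all quasi-projective varieties, with the affine line in place of the projective line, and we show that the rational curves inherit every tangency condition satisfied by the original family. Moreover, the dimension of the family can be divided in a prescribed way among several families of rational curves, with an optimal bound. As applications, we show that $\Aff^1$-curves compute the log Fujita invariant of an ample divisor, and that they generate every rational ray in the nef cone of curves of a log smooth log Fano pair.
\end{abstract}

\maketitle

\section{Introduction}

Bend-and-Break turns deformations of a map from a curve into rational curves. A recent theorem of Jovinelly, Lehmann, and Riedl \cite[Theorem 1.1]{JLRlarge} shows that no parameters need be lost along the way. If $M$ is a dominant family of maps from a fixed curve to a projective variety $Y$ and $\dim M>\dim Y$, then $Y$ carries a dominant family of rational curves of no larger degree and no smaller dimension. Often the curves of interest satisfy further conditions: integral points over a function field avoid a boundary, and Campana curves are tangent to one. Breaking tends to destroy these conditions. A limit curve can acquire components inside the boundary, and then its other components meet the boundary at new points.

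Our main theorem removes the assumption that the target is proper. It also lets us distribute the parameters of $M$ among several rational curves. The ground field is algebraically closed of characteristic $0$.

\begin{theorem}\label{theo:intromain}
Let $U$ be a dense open subset of a projective variety $Y$, and let $C^\circ$ be a dense open subset of a smooth projective curve $C$. Let $M\subset\Mor(C,Y)$ be a dominant family of maps $s$ with $s(C^\circ)\subset U$. Choose integers $d_1,\ldots,d_\ell>\dim Y$ with
\[
d_1+\cdots+d_\ell\le \dim M.
\]
Then there are dominant families $N_1,\ldots,N_\ell\subset\Mor(\PP^1,Y)$ whose members $f_i$ satisfy
\[
f_i(\Aff^1)\subset U,\qquad \dim N_i\ge d_i,
\]
and such that $s_*C-\sum_i f_{i*}\PP^1$ is algebraically equivalent to an effective $1$-cycle.
\end{theorem}

The case $U=Y$ and $\ell=1$ is \cite[Theorem 1.1]{JLRlarge}, of which we obtain an independent proof. We assume nothing about the singularities of $Y$, about the closed set $Y\setminus U$, or about the number of points in $C\setminus C^\circ$. The bound on $\sum d_i$ is optimal for every $\ell$ and in every dimension (Example \ref{exam:sharp}). One cannot ask that $f_i(\infty)\in U$, even when $C^\circ=C$ (Example \ref{exam:infinity}).

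The proof has two steps. We first degenerate the generic member of $M$ so that the parameters of the family concentrate in $\ell$ small discs in $C$. We then close up each disc to a rational curve \emph{without passing to the limit}. This is done by changing the coefficient field of the ring of functions on the disc. As a scheme over $Y$ the disc is unchanged, so the rational curve meets every subscheme of $Y$ exactly as the disc did, except at one added point.

The first step is an algebraic form of the rescaling arguments of Zalcman and Brody (\cite{Zalcman}, \cite{Brody}). The idea of breaking a curve at many points at once comes from the Bend-and-Shatter lemma \cite[Lemma 2.1]{JLRoptimal} and from \cite[Section 4]{JLRlarge}. The second step uses the successive approximation familiar from Cartan's lemma and from patching (see \cite{HH}). A related construction is due to J.~Xu and Z.~Xu \cite{XX}, who extend a map defined near a tree of rational curves by attaching a high degree cover of a very free curve. Our construction needs no very free curve and adds no degree.

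The remainder of the introduction discusses:
\begin{itemize}
\item a refinement of Theorem \ref{theo:intromain} which keeps track of tangencies,
\item the classes of free $\Aff^1$-curves on log smooth pairs, and
\item the log Fujita invariant.
\end{itemize}

\subsection{Contact orders}

Avoiding a closed set is only one of the conditions that our construction preserves. Given proper closed subschemes $Z_1,\ldots,Z_r\subset Y$, the \emph{contact vector} of a map $s$ at a point $x$ of its domain is the list of the multiplicities of the schemes $s^{-1}(Z_j)$ at $x$.

\begin{theorem}\label{theo:introcontact}
The families $N_i$ in Theorem \ref{theo:intromain} can be chosen to have the following property. Let $Z_1,\ldots,Z_r$ be any proper closed subschemes of $Y$, and let $s\in M$ and $f_i\in N_i$ be general. Then each non-zero contact vector occurs for $f_1|_{\Aff^1},\ldots,f_\ell|_{\Aff^1}$ together at most as many times as it occurs for $s|_{C^\circ}$.
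\end{theorem}

For instance, if every contact order of $s|_{C^\circ}$ with a divisor is at least $m$, or is divisible by $m$, then the same holds for each $f_i|_{\Aff^1}$. Thus both versions of Campana's condition are preserved away from $\infty$.

For families which need not be dominant we obtain a simple comparison: among all curves, the affine line has the most maps to a given variety. Fix an ample divisor on $Y$. We write $\Mor_{\le e}(C^\circ,U)$ for the constructible set of maps $C\to Y$ of degree at most $e$ which send $C^\circ$ into $U$.

\begin{corollary}\label{coro:introcompare}
For every quasi-projective variety $U$ with projective closure $Y$, every smooth curve $C^\circ$, and every $e\ge 0$,
\[
\dim\Mor_{\le e}(C^\circ,U)\le\dim\Mor_{\le e}(\Aff^1,U).
\]
\end{corollary}

\subsection{Existence of free $\Aff^1$-curves}

Let $(Y,D)$ be a log smooth pair. An \emph{$\Aff^1$-curve} is a non-constant map $f:\PP^1\to Y$ with $f^{-1}(D)\subset\{\infty\}$. Keel and M\textsuperscript{c}Kernan \cite{KM99} conjectured that an $\Aff^1$-curve passes through a general point of any $(K_Y+D)$-negative curve not contained in $D$. McQuillan and Pacienza \cite{MP} gave a logarithmic variant of Bend-and-Break, and the conjecture was recently proved by Chen and Tseng \cite[Theorem 1.1]{CT} using weighted jets. Their theorem asserts the existence of a curve. Starting from a log free curve (Definition \ref{defi:logfree}), Theorem \ref{theo:intromain} bounds the class of the $\Aff^1$-curve from both sides.

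\begin{theorem}\label{theo:intrologfree}
Let $(Y,D)$ be a log smooth pair of dimension $n$. Let $s:C\to Y$ be a log free curve of genus $g$ with $-(K_Y+D)\cdot s_*C>gn$. Then there is a free $\Aff^1$-curve $f$ such that
\[
-(K_Y+D)\cdot f_*\PP^1\ge -(K_Y+D)\cdot s_*C-gn
\]
and $s_*C-f_*\PP^1$ is algebraically equivalent to an effective $1$-cycle.
\end{theorem}

The loss $gn$ is independent of the number of points at which $s$ meets $D$. In particular, when $-(K_Y+D)$ is ample every log free rational curve is algebraically equivalent to a free $\Aff^1$-curve. This leads to a logarithmic counterpart of \cite[Theorem 1.5]{JLRlarge}.

\begin{theorem}\label{theo:introrays}
Let $(Y,D)$ be a complex log smooth pair with $-(K_Y+D)$ ample. Then each rational ray of $\Nef_1(Y)$, including those on the boundary, contains the class of a free $\Aff^1$-curve.
\end{theorem}

\subsection{$\Aff^1$-curves and Fujita invariants}

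For a log smooth pair $(Y,D)$ and an ample $\mathbb{Q}$-divisor $L$, the log Fujita invariant $a(Y,D,L)$ is the least $t\in\mathbb{R}$ for which $K_Y+D+tL$ is pseudo-effective. A dominant family of $\Aff^1$-curves of class $\beta$ has dimension at most $a(Y,D,L)\,L\cdot\beta+\dim Y$. For $D=0$, \cite[Theorem 1.7]{JLRlarge} shows that this bound is attained up to a bounded error. By combining Theorem \ref{theo:intromain} with a theorem of Z.~Xu \cite{Xu}, we show that it is attained exactly for every $D$.

\begin{theorem}\label{theo:introfujita}
Let $(Y,D)$ be a complex log smooth pair of dimension $n$ and let $L$ be an ample $\mathbb{Q}$-divisor. Suppose that $a=a(Y,D,L)$ is positive.
\begin{enumerate}
\item There is a free $\Aff^1$-curve whose class $\beta$ satisfies $(K_Y+D+aL)\cdot\beta=0$. It moves in a dominant family of $\Aff^1$-curves of dimension $aL\cdot\beta+n$.
\item For each integer $m\ge1$ there is a free $\Aff^1$-curve whose class $\beta$ satisfies
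\[
m\le -(K_Y+D)\cdot\beta\le aL\cdot\beta\le m+n.
\]
\end{enumerate}
\end{theorem}

Xu's theorem is used only for Theorems \ref{theo:introrays} and \ref{theo:introfujita}.

\section{Preliminaries}

The ground field $\kk$ is algebraically closed of characteristic $0$, and unlabelled products are taken over $\kk$. Varieties are integral. A \emph{family of maps} is a locally closed subvariety $M\subset\Mor(C,Y)$. It is \emph{dominant} if the evaluation map $M\times C\to Y$ is dominant. If $F$ is an extension of $\kk$, an $F$-point of $\Mor(C,Y)$ is the same as a $\kk$-morphism $C_F\to Y$. We count the zero cycle as effective.

\subsection{Contact numbers}\label{sect:contact}

Fix proper closed subschemes $Z_1,\ldots,Z_r$ of a projective variety $Y$. Let $s:C_F\to Y$ be a map whose image lies in no $Z_j$. For a closed point $x\in C_F$ we let $c_x(s)\in\mathbb{Z}_{\ge0}^r$ be the contact vector of $s$ at $x$. For a dense open subset $C^\circ\subset C$ and a non-zero vector $c$, we define the \emph{contact number}
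\[
\nu_c(s,C^\circ)=\sum_{x\in C^\circ_F,\ c_x(s)=c}[F(x):F].
\]
In characteristic $0$ these numbers are unchanged by extensions of $F$.

Suppose that $M$ is a dominant family. After shrinking $M$, the reduced preimage of $\bigcup Z_j$ in $M\times C$ is finite \'etale over $M$. After shrinking further, each of its components has a constant contact vector and is either contained in or disjoint from $M\times C^\circ$. Thus a general closed point of $M$ has the same contact numbers as any $F$-point lying over the generic point of $M$.

\subsection{Cycles}\label{sect:cycles}

We use Chow varieties as in \cite[Sections I.3 and I.4]{Kollar}. An effective $1$-cycle on $Y_F$ determines a connected component of the Chow variety of $Y$. Suppose that $F$ is the fraction field of a discrete valuation ring containing $\kk$. Then a cycle $\gamma$ on $Y_F$ has a specialization $\spc(\gamma)$ over the residue field, and $\gamma$ and $\spc(\gamma)$ determine the same component. The component of a sum depends only on the components of the summands. Two cycles over $\kk$ in the same component are algebraically equivalent.

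\subsection{Log free curves}

A \emph{log smooth pair} $(Y,D)$ consists of a smooth projective variety and a reduced simple normal crossings divisor $D=\sum D_j$.

\begin{definition}\label{defi:logfree}
A non-constant map $s:C\to Y$ with $s(C)\not\subset D$ is \emph{log free} if $s^*T_Y(-\log D)$ is globally generated and has vanishing $H^1$. A \emph{free $\Aff^1$-curve} is an $\Aff^1$-curve which is log free.
\end{definition}

Consider the deformations of a map $s$ which fix each divisor $s^*D_j$. Their tangent and obstruction spaces are $H^0$ and $H^1$ of $s^*T_Y(-\log D)$; see \cite[Section 5]{KM99}. We record two standard consequences.

\begin{lemma}\label{lemm:logdef}
Let $(Y,D)$ be a log smooth pair of dimension $n$.
\begin{enumerate}
\item A log free curve $s:C\to Y$ of genus $g$ lies in a dominant family of dimension $-(K_Y+D)\cdot s_*C+n(1-g)$ whose members send $C\setminus s^{-1}(D)$ into $Y\setminus D$.
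\item If $N$ is a dominant family of $\Aff^1$-curves, then a general $f\in N$ is free and $\dim N\le-(K_Y+D)\cdot f_*\PP^1+n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The space of deformations fixing the $s^*D_j$ is smooth at $s$, and Riemann--Roch gives its dimension. It is dominant by global generation.

(2) The divisors $f^*D_j$ are multiples of $\infty$, so they are constant on $N$. Hence $T_fN\subset H^0(f^*T_Y(-\log D))$. This space of sections also contains the images of the vector fields on $\PP^1$ which vanish at $\infty$. By generic smoothness it generates $f^*T_Y(-\log D)$ at a general point. A generically globally generated bundle on $\PP^1$ is globally generated and has no $H^1$, so Riemann--Roch gives the bound.
\end{proof}

\section{Generic discs}\label{sect:discs}

This section is devoted to the following statement, which contains Theorems \ref{theo:intromain} and \ref{theo:introcontact}.

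\begin{theorem}\label{theo:main}
Let $Y$ be a projective variety of dimension $n$, let $C$ be a smooth projective curve, and let $M\subset\Mor(C,Y)$ be a dominant family. Let $\delta$ be the dimension of a general non-empty fiber of the evaluation map $M\times C^\ell\to Y^\ell\times C^\ell$. Choose positive integers $m_1,\ldots,m_\ell$ with $\sum m_i\le\delta$. Then there are families $N_1,\ldots,N_\ell\subset\Mor(\PP^1,Y)$ such that:
\begin{enumerate}
\item $\dim N_i\ge n+m_i$, and evaluation at $0$ maps $N_i$ dominantly to $Y$;
\item for $s\in M$ and $f_i\in N_i$, the cycle $s_*C-\sum_i f_{i*}\PP^1$ is algebraically equivalent to an effective $1$-cycle; and
\item for any proper closed subschemes $Z_1,\ldots,Z_r\subset Y$ and any dense open $C^\circ\subset C$, general members of these families satisfy
\[
\sum_i\nu_c(f_i,\Aff^1)\le\nu_c(s,C^\circ)\qquad\text{for all }c\ne0.
\]
\end{enumerate}
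\end{theorem}

We will construct each $N_i$ as the closure of a single point of $\Mor(\PP^1,Y)$ with values in a field of Laurent series.

\begin{notation}\label{nota:rings}
For an algebraically closed extension $\kappa$ of $\kk$, we set $R=\kappa[[\pi]]$, $F=\kappa((\pi))$, and
\[
A=\kappa[w][[\pi]],\qquad B=\kappa[[w^{-1}]][[\pi]],\qquad E=\kappa((w^{-1}))[[\pi]].
\]
The rings $A$ and $B$ are the completions of $\PP^1_R$ along the subsets $\Aff^1_\kappa$ and $\{\infty\}$ of its special fiber. Both lie in the complete discrete valuation ring $E$. We let $\OO\subset E$ be the localization of $A$ at the maximal ideal $(\pi,w)$, so that $\OO/w\OO=R$ and $\OO/\pi\OO=\kappa[w]_{(w)}$.

The ring $A[1/\pi]$ is the Tate algebra of the closed unit disc, and we write $\DD=\Spec A[1/\pi]$. By Weierstrass preparation (\cite[Section 5.2.2]{BGR}), every element of $A\setminus\pi A$ is a unit of $A$ times a monic polynomial in $R[w]$. The closed points of $\DD$ are the closed points of $\Aff^1_F$ at which $w$ is integral over $R$, with the same residue fields and the same orders of vanishing.
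\end{notation}

\begin{definition}\label{defi:disc}
A \emph{generic disc} in $Y$ is a $\kk$-algebra homomorphism $\sigma:\kk(Y)\to\OO$ such that the value of each $\sigma(y)$ at $w=0$ lies in $\kappa\subset R$. These values define a point $p\in Y(\kappa)$ over the generic point of $Y$, called the \emph{center} of the disc.
\end{definition}

Since $Y$ is projective, a generic disc induces a morphism $\DD\to Y$, which we also call $\sigma$. We define its contact numbers $\nu_c(\sigma)$ as in Section \ref{sect:contact}, summing over all closed points of $\DD$. Let $\Gamma_\sigma\subset\Spec A\times Y$ be the closure of its graph. The fiber of $\Gamma_\sigma$ over $\pi=0$ is a one-dimensional closed subscheme of $\Aff^1_\kappa\times Y$. We take the closure of its cycle in $\PP^1_\kappa\times Y$ and push it forward to obtain an effective $1$-cycle $[\sigma]$ on $Y_\kappa$.

\subsection{Closing up discs}

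Reducing a generic disc modulo $\pi$ gives a homomorphism $\bar\sigma:\kk(Y)\to\kappa(w)$, and so a map $\PP^1_\kappa\to Y$. This map is not the one we want. It can have new contact points: the disc
\[
w\mapsto\big(p_1(1-w),\ p_2(1-w-\pi w)\big)
\]
avoids the origin of $\Aff^2$, while its reduction does not. It can also lose parameters: the disc $w\mapsto p(1-bw)/(1-bw-\pi w)$ in $\PP^1$ has constant reduction for every $b\in\kappa$. The next result produces a rational curve with neither defect.

\begin{proposition}\label{prop:closing}
Let $\sigma$ be a generic disc in $Y$ with center $p$. Then there is a morphism $f:\PP^1_F\to Y$ such that:
\begin{enumerate}
\item $f(0)=p$;
\item $\nu_c(f,\Aff^1)=\nu_c(\sigma)$ for every choice of $Z_1,\ldots,Z_r$ and every $c\neq 0$;
\item if $y\in\kk(Y)^\times$ and $\sigma(y)$ has a zero or pole at a point $b\in R$, then $f^*y$ has a zero or pole at a point $b'\in R$ with $b'\equiv b\pmod\pi$; and
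\item $\spc(f_*\PP^1_F)=[\sigma]$.
\end{enumerate}
\end{proposition}

\begin{proof}
We regard both $\sigma$ and $\bar\sigma$ as homomorphisms $\kk(Y)\to E$, the latter through the inclusions $\kappa(w)\subset\kappa((w^{-1}))\subset E$. They agree modulo $\pi$.

\textbf{Step 1:} We construct a supply of automorphisms of $E$. Fix a transcendence basis $y_1,\ldots,y_n$ of $\kk(Y)$. The values $y_i(p)\in\kappa$ are algebraically independent over $\kk$. Since the characteristic is $0$, there are $\kk$-derivations $\partial_1,\ldots,\partial_n$ of $\kappa$ such that $(\partial_j(y_i(p)))$ is the identity matrix. Let them act on $E$ coefficient by coefficient, so that they kill $w$ and $\pi$. The matrix
\[
J=\big(\partial_j\bar\sigma(y_i)\big)_{i,j}
\]
has entries in $\kappa[w]_{(w)}$ and equals the identity at $w=0$. Hence $J$ is invertible over $\kappa((w^{-1}))$.

For $\xi\in\kappa((w^{-1}))^n$ and $e\ge1$, set
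\[
T_{e,\xi}=\exp\Big(\pi^e\sum_j\xi_j\partial_j\Big).
\]
The series converges $\pi$-adically to a $\kk$-algebra automorphism of $E$ which fixes $w$ and $\pi$ and is the identity modulo $\pi^e$. If $\xi\in\kappa[[w^{-1}]]^n$, then it restricts to an automorphism of $B$. If $\xi\in(w\kappa[w])^n$, then it restricts to an automorphism of $A$ which is the identity modulo $\pi wA$.

\textbf{Step 2:} We find $\kk$-algebra automorphisms $\Theta_+,\Theta_-$ of $E$ which fix $w$ and $\pi$, are the identity modulo $\pi$, and satisfy
\begin{equation}\label{eq:match}
\Theta_+\circ\sigma=\Theta_-\circ\bar\sigma.
\end{equation}
Moreover, $\Theta_-$ will restrict to an automorphism of $B$, and $\Theta_+$ to an automorphism of $A$ which is the identity modulo $\pi wA$.

Start with $\Theta_+=\Theta_-=\mathrm{id}$. Suppose that for some $e\ge1$ we have
\[
\Theta_+\sigma(y_i)-\Theta_-\bar\sigma(y_i)\equiv\pi^e\epsilon_i\pmod{\pi^{e+1}}\qquad(1\le i\le n)
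\]
with $\epsilon=(\epsilon_i)\in\kappa((w^{-1}))^n$. Write
\[
J^{-1}\epsilon=\xi_++\xi_-,\qquad \xi_+\in(w\kappa[w])^n,\quad\xi_-\in\kappa[[w^{-1}]]^n,
\]
and replace $\Theta_+$ by $T_{e,-\xi_+}\Theta_+$ and $\Theta_-$ by $T_{e,\xi_-}\Theta_-$. Both $\Theta_+\sigma(y_i)$ and $\Theta_-\bar\sigma(y_i)$ reduce to $\bar\sigma(y_i)$. So the new difference is congruent to $\pi^e(\epsilon-J\xi_+-J\xi_-)=0$ modulo $\pi^{e+1}$. As $e\to\infty$ the automorphisms and their inverses converge $\pi$-adically. In the limit, the two sides of \eqref{eq:match} agree on $\kk(y_1,\ldots,y_n)$.

Now let $y\in\kk(Y)$ have minimal polynomial $h$ over $\kk(y_1,\ldots,y_n)$. The two images of $y$ in $E$ are roots of the same polynomial and are congruent modulo $\pi$. Since $h'(y)\neq0$, the derivative of this polynomial is a unit at these roots. So the roots are equal, which proves \eqref{eq:match}.

\textbf{Step 3:} We show that the homomorphism \eqref{eq:match} takes values in $F(w)$. Let $y\in\kk(Y)^\times$ and let $G$ be its image. Since $\Theta_+$ preserves $\OO$, we have $G\in\OO$. By Weierstrass preparation, $G=P/Q$ with $P\in A$ and $Q\in R[w]$ monic. On the other hand, $\bar\sigma(y)$ is a power of $w$ times a unit of $B$. Applying $\Theta_-$, the same is true of $G$. It is also true of the monic polynomial $Q$. Therefore
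\[
P\in A\cap w^dB^\times\qquad\text{for some }d\in\mathbb{Z}.
\]
Expand $P=\sum_{j\in\mathbb{Z}}r_jw^j$ with $r_j\in R$. Membership in $A$ gives $r_j=0$ for $j<0$. Membership in $w^dB^\times$ gives $r_j=0$ for $j>d$ and $r_d\in R^\times$. So $P$ is a polynomial whose leading coefficient is a unit. We conclude that $G\in F(w)$, and that all zeros and poles of $G$ in $\Aff^1_F$ lie in $\DD$.

\textbf{Step 4:} Let $f:\PP^1_F\to Y$ be the morphism with $f^*=\Theta_+\circ\sigma$. Since $\Theta_+$ is the identity on $\OO/w\OO$, we have $f(0)=p$. This is (1).

Let $x$ be a closed point of $\Aff^1_F$ outside $\DD$. By Step 3, $f^*y$ is a unit at $x$ for every $y\in\kk(Y)^\times$. Thus $f(x)$ is the generic point of $Y$ and $c_x(f)=0$. On $\DD$ we have $f=\sigma\circ\theta$, where $\theta$ is the automorphism of $\Spec A$ induced by $\Theta_+$. So $c_x(f)=c_{\theta(x)}(\sigma)$ for every closed point $x\in\DD$. Although $\theta$ need not be $F$-linear, it preserves the degrees of closed points. Indeed, a closed point is cut out by a monic polynomial $Q\in R[w]$, and its preimage is cut out by $\Theta_+(Q)$. Since $\Theta_+(Q)\equiv Q\pmod\pi$, this element is a unit times a monic polynomial with the same reduction as $Q$. This proves (2), and the case $Q=w-b$ proves (3).

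Finally, let $\Gamma\subset\PP^1_R\times Y$ be the closure of the graph of $f$. The cycle $\spc(f_*\PP^1_F)$ is the pushforward of the special fiber of $\Gamma$. The maps from $\Spec A$ and $\Spec B$ to $\PP^1_R$ are flat, so base change along them commutes with taking the closure of the graph. By properness, $\bar\sigma$ defines a morphism $\Spec\kappa[[w^{-1}]]\to Y$. Hence $f^*=\Theta_-\circ\bar\sigma$ defines a morphism on all of $\Spec B$, and the special fiber of $\Gamma$ has no component over $\infty$. Over $\Spec A$, the scheme $\Gamma$ is the preimage of $\Gamma_\sigma$ under $\theta\times\mathrm{id}_Y$. As $\theta$ is the identity modulo $\pi$, these two schemes have the same special fiber in $\Aff^1_\kappa\times Y$. This proves (4).
\end{proof}

\subsection{Finding discs}

We next find discs in the generic member of $M$ which carry prescribed numbers of parameters. The parameters will be the positions of the zeros and poles of finitely many rational functions. The following lemma supplies the degeneration.

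\begin{lemma}\label{lemm:valuation}
Let $K/K_0$ be a finitely generated field extension of transcendence degree $m_1+\cdots+m_\ell$, where each $m_i\ge1$. Let $S_1,\ldots,S_\ell\subset K$ be finite sets such that $K$ is algebraic over each $K_0(S_i)$. Then there is a valuation $v:K^\times\to\mathbb{Z}$, trivial on $K_0$, such that for each $i$:
\begin{enumerate}
\item the minimum of $v$ on $S_i$ is negative; and
\item if $S_i'\subset S_i$ is the subset where the minimum is attained, then the residues of the ratios of elements of $S_i'$ generate an extension of $K_0$ of transcendence degree at least $m_i-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose an integral projective $K_0$-scheme $V$ with function field $K$ on which each of the maps $\Phi_i=[1:S_i]$ to projective space is a morphism. Let $H_i$ be the pullback under $\Phi_i$ of the hyperplane at infinity. Since $\Phi_i$ is generically finite onto its image, the effective Cartier divisor $H_i$ is big and nef. Thus $H_1^{m_1}\cdots H_\ell^{m_\ell}>0$.

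The product $H_1\cdots H_\ell$ is represented by a cycle supported on $H_1\cap\cdots\cap H_\ell$ (see \cite[Section 2.3]{Fulton}). Some component $W$ of this cycle satisfies
\[
H_1^{m_1-1}\cdots H_\ell^{m_\ell-1}\cdot W\ne0.
\]
So $\Phi_i(W)$ lies in the hyperplane at infinity and has dimension at least $m_i-1$. Let $v$ be a divisorial valuation with center $W$, for instance one given by a divisor on the normalized blow-up of $W$. The center of $v$ on the $i$th projective space is $\Phi_i(W)$, which gives (1) and (2).
\end{proof}

\begin{proposition}\label{prop:discs}
In the setting of Theorem \ref{theo:main} there are fields $\kk\subset K_0\subset\kappa$, a point $s\in M(F)$ over the generic point of $M$, and generic discs $\sigma_1,\ldots,\sigma_\ell$ with centers $p_i\in Y(K_0)$, such that:
\begin{enumerate}
\item for each $i$ there are $m_i$ points of $R$, each a zero or pole of some function $\sigma_i(y)$, whose residues in $\kappa$ are algebraically independent over $K_0$;
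\item $\spc(s_*C_F)-\sum_i[\sigma_i]$ is effective; and
\item $\sum_i\nu_c(\sigma_i)\le\nu_c(s,C^\circ)$ for every choice of $Z_1,\ldots,Z_r$ and $C^\circ$ and every $c\ne0$.
\end{enumerate}
\end{proposition}

\begin{proof}
After increasing $m_1$ we may assume that $\sum m_i=\delta$.

\textbf{Step 1:} We choose the valuation. Let $K=\kk(M\times C^\ell)$ and let $(s,q_1,\ldots,q_\ell)$ be the tautological $K$-point. Since $M$ is dominant, each point $p_i=s(q_i)$ lies over the generic point of $Y$. Let $K_0\subset K$ be the field generated over $\kk$ by the coordinates of all the $q_i$ and $p_i$. Then $K/K_0$ has transcendence degree $\delta$.

Choose non-zero generators $y_1,\ldots,y_k$ of the field $\kk(Y)$. Let $\Sigma$ be the set of all zeros and poles of the functions $s^*y_j$. Replacing $K$ by a finite extension, we may assume that $\Sigma\subset C(K)$. The function $s^*y_j$ takes the value $y_j(p_i)\in K_0^\times$ at $q_i$, so $q_i\notin\Sigma$. A rational function is determined by its divisor and its value at $q_1$. Thus each $s^*y_j$, and hence $s$ itself, is defined over the field $K_0(\Sigma)$ generated by the coordinates of the points of $\Sigma$. It follows that $K$ is algebraic over $K_0(\Sigma)$.

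For each $i$, choose a non-constant function $\phi_i$ on $C_{K_0}$ whose only pole is $q_i$, and set $S_i=\phi_i(\Sigma)\subset K$. Since $\phi_i$ is a finite map, $K$ is algebraic over $K_0(S_i)$. Let $v$ be the valuation given by Lemma \ref{lemm:valuation}. In characteristic $0$, the completion of its valuation ring has a coefficient field $\kappa_1$ containing $K_0$. We identify the completion with $\kappa_1[[\pi]]$. Let $\lambda$ be a new variable and let $\kappa$ be an algebraic closure of $\kappa_1(\lambda)$. Then $K\subset F$, and we regard $s$ as an $F$-point of $M$.

\textbf{Step 2:} We construct the discs. Fix $i$ and choose a local parameter $z$ on $C_{K_0}$ at $q_i$. Let $\Sigma_i\subset\Sigma$ be the set of points which specialize to $q_i\in C(\kappa)$. These are exactly the points with $v(\phi_i(x))<0$, so $\Sigma_i$ is non-empty. If $h$ is the order of the pole of $\phi_i$, then there is a constant $\gamma\in K_0^\times$ with
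\begin{equation}\label{eq:phi}
\phi_i(x)\in\gamma\,z(x)^{-h}(1+\pi R)\qquad\text{for all }x\in\Sigma_i.
\end{equation}
Let $e\geq 1$ be the maximum of $v(z(x))$ for $x\in\Sigma_i$, and set $t=\lambda\pi^e$.

The local ring of $C_R$ at the point $q_i$ of the special fiber is regular, with completion $R[[z]]$. The substitution $z=tw$ embeds $R[[z]]$ in $A$. Composing with $s^*$ we obtain a homomorphism $\sigma_i$ from $\kk(Y)$ to the fraction field of $A$. By unique factorization in the local ring, each $s^*y_j$ has the form
\[
\pi^{d}\,u(z)\prod_{x\in\Sigma_i}(z-z(x))^{n_x},
\]
where $d\in\mathbb{Z}$, $u\in R[[z]]^\times$, and $n_x$ is the order of $s^*y_j$ at $x$. Its value at $z=0$ is $y_j(p_i)$. Therefore
\begin{equation}\label{eq:factor}
\sigma_i(y_j)=y_j(p_i)\,\frac{u(tw)}{u(0)}\prod_{x\in\Sigma_i}\Big(1-\frac{t}{z(x)}\,w\Big)^{n_x}.
\end{equation}
By the choice of $e$, each $t/z(x)$ lies in $R$. So $\sigma_i(y_j)$ lies in $\OO$ and has the value $y_j(p_i)$ at $w=0$. Since $p_i$ lies over the generic point, every non-zero element of the subring $\kk[y_1,\ldots,y_k]\subset\kk(Y)$ is sent to a unit of $\OO$. Thus $\sigma_i$ is a generic disc with center $p_i$.

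\textbf{Step 3:} We prove (1). Let $\Sigma_i'\subset\Sigma_i$ be the set of points with $v(z(x))=e$. For $x\in\Sigma'_i$, let $b_x\in\kappa_1^\times$ be the residue of $z(x)/\pi^e$. By \eqref{eq:phi} we have $S_i'=\phi_i(\Sigma_i')$, and the residue of $\phi_i(x)/\phi_i(x')$ is $(b_x/b_{x'})^{-h}$. So by Lemma \ref{lemm:valuation}, the ratios $b_x/b_{x'}$ generate a subfield of $\kappa_1$ of transcendence degree at least $m_i-1$ over $K_0$.

By \eqref{eq:factor}, the point $z(x)/t\in R$ is a zero or pole of some $\sigma_i(y_j)$, and its residue is $b_x/\lambda$. The field generated over $K_0$ by these residues contains the ratios $b_x/b_{x'}$ as well as an element transcendental over $\kappa_1$. Hence it has transcendence degree at least $m_i$.

\textbf{Step 4:} We prove (2) and (3). Let $\mathcal{C}$ be obtained from $C_R$ by blowing up, at each of the distinct points $q_i$ of the special fiber, the corresponding ideal $(z,t)$. The part of the $i$th exceptional curve away from the strict transform of $C_\kappa$ is an affine line $\Lambda_i$ with coordinate $w=z/t$. The ring of functions on the formal completion of $\mathcal{C}$ along $\Lambda_i$ is $A$. So we have flat maps $\Spec A\to\mathcal{C}$ along which $s$ pulls back to the discs $\sigma_i$.

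Let $\Gamma\subset\mathcal{C}\times Y$ be the closure of the graph of $s$. Its special fiber pushes forward to $\spc(s_*C_F)$. By flat base change, the part of this fiber over $\Lambda_i$ is the special fiber of $\Gamma_{\sigma_i}$. The $\Lambda_i$ are disjoint open subsets of $\mathcal{C}_\kappa$, so (2) follows.

The $i$th map $\Spec A\to\mathcal{C}$ identifies the closed points of $\DD$ with the closed points of $C_F$ which specialize into $\Lambda_i$, and it preserves residue fields and orders of vanishing. (In rigid analytic terms, $\DD$ is the disc $|z|\le|t|$ around $q_i$.) These sets of points are disjoint for different $i$. They are contained in $C^\circ_F$, because $q_i$ lies over the generic point of $C$. This proves (3).
\end{proof}

\subsection{Proof of Theorem \ref{theo:main}}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Take $s$ and $\sigma_1,\ldots,\sigma_\ell$ as in Proposition \ref{prop:discs}. Apply Proposition \ref{prop:closing} to each $\sigma_i$ to obtain a map $f_i:\PP^1_F\to Y$. Let $N_i\subset\Mor(\PP^1,Y)$ be the closure of the image of this $F$-point. Thus $\kk(N_i)$ is a subfield of $F$ over which $f_i$ is defined.

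Since $f_i(0)=p_i$, evaluation at $0$ is dominant, and $\kk(N_i)$ contains the subfield $\kk(p_i)\subset K_0$ of transcendence degree $n$. By Proposition \ref{prop:discs}(1) and Proposition \ref{prop:closing}(3), there are $m_i$ elements of $R$ which are zeros or poles of functions $f_i^*y$ and whose residues are algebraically independent over $K_0$. These elements are themselves algebraically independent over $K_0$, and they are algebraic over $\kk(N_i)$. Hence $\dim N_i\ge n+m_i$, proving (1).

By Proposition \ref{prop:discs}(2) and Proposition \ref{prop:closing}(4), there is an effective cycle $\gamma$ on $Y_\kappa$ with
\[
\spc(s_*C_F)=\sum_i\spc(f_{i*}\PP^1_F)+\gamma.
\]
Let $\gamma_0$ be a cycle over $\kk$ in the connected component of the Chow variety determined by $\gamma$. By Section \ref{sect:cycles}, the difference in (2) is algebraically equivalent to $\gamma_0$ for all closed points of $M$ and of the $N_i$.

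By Proposition \ref{prop:discs}(3) and Proposition \ref{prop:closing}(2), the inequalities in (3) hold for the $F$-points $s$ and $f_i$. These lie over the generic points of $M$ and $N_i$, so by Section \ref{sect:contact} the inequalities hold for general closed points.
\end{proof}

\begin{proof}[Proof of Theorems \ref{theo:intromain} and \ref{theo:introcontact}]
Set $n=\dim Y$ and $m_i=d_i-n$. Then $\sum m_i\le\dim M-\ell n\le\delta$, so Theorem \ref{theo:main} applies. All contact numbers of $s|_{C^\circ}$ with $Y\setminus U$ vanish. By part (3), we have $f_i(\Aff^1)\subset U$ after replacing each $N_i$ by a dense open subset. Theorem \ref{theo:introcontact} is a restatement of part (3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:introcompare}]
Choose a family $M\subset\Mor_{\le e}(C^\circ,U)$ of maximal dimension and let $Y'$ be the closure of the locus it sweeps out. If $\dim M\le\dim Y'$, the constant maps to $U$ already give the inequality. Otherwise apply Theorem \ref{theo:intromain} to $U\cap Y'\subset Y'$ with $\ell=1$ and $d_1=\dim M$.
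\end{proof}

\subsection{Sharpness}

\begin{example}\label{exam:sharp}
Let $M$ be the family of all degree $e$ maps $\PP^1\to\PP^n$, so that $\dim M=(n+1)(e+1)-1$. Write $e+1=e_1+\cdots+e_\ell$ with $e_i\ge1$ and set $d_i=(n+1)e_i$. Then $\sum d_i=\dim M+1$. A family in $\Mor(\PP^1,\PP^n)$ of dimension at least $d_i$ has degree at least $e_i$, and these degrees add up to more than $e$. So for every $n$ and $\ell$, Theorem \ref{theo:intromain} becomes false if $\dim M$ is replaced by $\dim M+1$.
\end{example}

\begin{example}\label{exam:infinity}
Let $C$ have positive genus and let $U$ be the total space of a line bundle of large degree on $C$. The sections form a dominant family of complete curves in $U$ of large dimension. However, $U$ contains no complete rational curve. So the point $\infty$ must be excluded in Theorems \ref{theo:intromain} and \ref{theo:introcontact}.
\end{example}

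\begin{remark}
The essential use of characteristic $0$ is in Step 1 of Proposition \ref{prop:closing}, where the coordinate derivations of $\kk(p)$ are extended to $\kappa$. We do not know whether Theorem \ref{theo:intromain} holds in positive characteristic, even for $U=Y$ and $\ell=1$.
\end{remark}

\section{Free $\Aff^1$-curves}\label{sect:free}

On a log smooth pair, Lemma \ref{lemm:logdef} translates dimensions into intersection numbers. Theorem \ref{theo:intrologfree} is the case $\ell=1$ of the following result.

\begin{theorem}\label{theo:logfree}
Let $(Y,D)$ be a log smooth pair of dimension $n$ and let $s:C\to Y$ be a log free curve of genus $g$. Choose positive integers $m_1,\ldots,m_\ell$ with
\[
\sum_i(m_i+n)\le-(K_Y+D)\cdot s_*C+n(1-g).
\]
Then there are free $\Aff^1$-curves $f_1,\ldots,f_\ell$ such that $-(K_Y+D)\cdot f_{i*}\PP^1\ge m_i$ and $s_*C-\sum_i f_{i*}\PP^1$ is algebraically equivalent to an effective $1$-cycle.
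\end{theorem}

\begin{proof}
Apply Theorem \ref{theo:intromain} to the family of Lemma \ref{lemm:logdef}(1), with $U=Y\setminus D$, $C^\circ=s^{-1}(U)$, and $d_i=m_i+n$. Since $\dim N_i>n$, the members of $N_i$ are non-constant, so they are $\Aff^1$-curves. Now apply Lemma \ref{lemm:logdef}(2) to each $N_i$.
\end{proof}

For rational curves on a log Fano pair there is no loss at all.

\begin{corollary}\label{coro:merge}
Let $(Y,D)$ be a log smooth pair with $-(K_Y+D)$ ample.
\begin{enumerate}
\item Every log free rational curve is algebraically equivalent to a free $\Aff^1$-curve.
\item The set of classes of free $\Aff^1$-curves is closed under addition.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) By Theorem \ref{theo:intrologfree} with $g=0$, there is a free $\Aff^1$-curve $f$ such that $s_*\PP^1-f_*\PP^1$ is algebraically equivalent to an effective cycle of non-positive degree against $-(K_Y+D)$. This cycle must be zero.

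(2) A log free rational curve is free in the usual sense, and log freeness is an open condition in $\Mor(\PP^1,Y)$. So two free $\Aff^1$-curves can be deformed, as ordinary maps, to log free rational curves through a common point of $Y\setminus D$. Their union can be smoothed by \cite[Theorem II.7.6]{Kollar}. The pullback of $T_Y(-\log D)$ to the nodal curve is globally generated with vanishing $H^1$, so a general smoothing is log free. We conclude by (1).
\end{proof}

\section{Log Fujita invariants}\label{sect:fujita}

In this section $\kk=\mathbb{C}$. We need the following special case of a theorem of Z.~Xu, in which the boundary is reduced and all root orders are $1$. Its statement does not restrict the number of points at which the curve meets the boundary.

\begin{theorem}[{\cite[Theorem 3.1]{Xu}}]\label{theo:xu}
Let $(X,D_X)$ be a projective dlt pair of positive dimension, with $D_X$ reduced and $\mathbb{Q}$-Cartier and with $-(K_X+D_X)$ big and nef. Then there is a non-constant map $s:\PP^1\to X$, with image in the simple normal crossings locus of $(X,D_X)$ and not in $D_X$, such that $s^*T_X(-\log D_X)$ is globally generated.
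\end{theorem}

As in \cite[Section 6]{JLRlarge}, we reach the Fano case by running the minimal model program.

\begin{lemma}\label{lemm:orthogonal}
Let $(Y,D)$ be a log smooth pair and let $L$ be an ample $\mathbb{Q}$-divisor with $a=a(Y,D,L)>0$. Then there is a log free rational curve $s$ with $(K_Y+D+aL)\cdot s_*\PP^1=0$.
\end{lemma}

\begin{proof}
Choose a rational number $0<\epsilon<a$ and a klt boundary $\Delta\sim_{\mathbb{Q}}D+\epsilon L$. Since $K_Y+\Delta$ is not pseudo-effective, the $(K_Y+\Delta)$-MMP with scaling of $L$ ends with a birational contraction $\psi:Y\dashrightarrow Y'$ and a Mori fibration $Y'\to T$ by \cite[Corollary 1.3.3]{BCHM}. Set $D'=\psi_*D$ and $L'=\psi_*L$. Every extremal ray in this process is positive against $L$ and hence negative against $K_Y+D$. So $(Y',D')$ is $\mathbb{Q}$-factorial and dlt by \cite[Corollary 3.44]{KM98}. The last scaling parameter is the pseudo-effective threshold, so $K_{Y'}+D'+aL'$ is numerically trivial on a general fiber $X$ of $Y'\to T$.

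The pair $(X,D'|_X)$ satisfies the hypotheses of Theorem \ref{theo:xu}. Let $s$ be the resulting curve. Let $W\subset Y'$ be the open set on which $\psi^{-1}$ is an isomorphism onto its image. Its complement has codimension at least $2$ in $Y'$, and so meets the general fiber $X$ in codimension at least $2$. Since $s$ is a free curve in the smooth locus of $X$, a general deformation of $s$ in $X$ lies in $W$ by \cite[Proposition II.3.7]{Kollar}. Global generation is preserved by such a deformation. Thus we may regard $s$ as a curve in $Y$, and $(K_Y+D+aL)\cdot s_*\PP^1=0$.

By generic smoothness, $W$ and all strata of $D'|_W$ are smooth over $T$ along $X\cap W$. So $s^*T_Y(-\log D)$ is an extension of a trivial bundle by $s^*T_X(-\log D'|_X)$. Hence $s$ is log free.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:introfujita}]
Let $s$ be as in Lemma \ref{lemm:orthogonal} and let $\alpha$ be its class. Then $d=-(K_Y+D)\cdot\alpha=aL\cdot\alpha$ is a positive integer. The class $\beta$ of a free $\Aff^1$-curve is nef, so it always satisfies $-(K_Y+D)\cdot\beta\le aL\cdot\beta$.

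(1) By Theorem \ref{theo:intrologfree} there is a free $\Aff^1$-curve whose class $\beta$ satisfies
\[
d\le-(K_Y+D)\cdot\beta\le aL\cdot\beta\le aL\cdot\alpha=d.
\]
Thus equality holds throughout. The dimension of its family is given by Lemma \ref{lemm:logdef}(1).

(2) Precompose $s$ with a map $\PP^1\to\PP^1$ of degree $m+n$. The result is log free and has degree $d(m+n)$ against both $-(K_Y+D)$ and $aL$. By Theorem \ref{theo:logfree} with $\ell=d$, there are free $\Aff^1$-curves of classes $\beta_1,\ldots,\beta_d$ with
\[
-(K_Y+D)\cdot\beta_i\ge m\qquad\text{and}\qquad\sum_{i=1}^d aL\cdot\beta_i\le d(m+n).
\]
One of them satisfies $aL\cdot\beta_i\le m+n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:introrays}]
By \cite[Corollary 1.3.2]{BCHM} the variety $Y$ is a Mori dream space, so $\Nef_1(Y)$ is rational polyhedral. By Corollary \ref{coro:merge}(2), it suffices to find a free $\Aff^1$-curve on each extremal ray $\rho$. Choose a pseudo-effective $\mathbb{Q}$-divisor $G$ with $\Nef_1(Y)\cap G^\perp=\rho$. For a small rational $\epsilon>0$, the divisor $L=-(K_Y+D)+\epsilon G$ is ample. Since $K_Y+D+L=\epsilon G$ is pseudo-effective but not big, we have $a(Y,D,L)=1$. Theorem \ref{theo:introfujita}(1) gives a free $\Aff^1$-curve whose class $\beta$ satisfies $G\cdot\beta=0$. As $\beta$ is nef, it lies on $\rho$.
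\end{proof}

\end{document}
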